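\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\wq}{\widehat{\mathfrak q}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\sm}{\mathsf m}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
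\newcommand{\End}{\operatorname{End}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The fully symmetrised part of the Feigin--Frenkel centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{17B67, 17B35, 17B20, 17B25}

\begin{abstract}
Yakimova attached a Segal--Sugawara vector $S(H)$ to each symmetric invariant $H$ of a semisimple Lie algebra whose iterated images under a certain map $\sm$ are all symmetric tensors. We prove that the condition on the first image suffices and, conversely, that the vectors $S(H)$ and their derivatives span all fully symmetrised Segal--Sugawara vectors without constant term. This holds for every finite-dimensional Lie algebra with trivial centre. For each simple Lie algebra and in each degree, we then find all invariants satisfying the condition, as well as the kernel of $\sm$. It follows that a complete set of Segal--Sugawara vectors can be obtained by symmetrisation alone, with no correction terms, exactly in types $\mathsf A$ and $\mathsf B_2$, and that a fully symmetrised complete set exists exactly when the type is neither $\mathsf F_4$ nor $\mathsf E_8$.
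\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $\ell$, and put $\wg^-=t^{-1}\g[t^{-1}]$. Every central element of $\cU(\g)$ is the image of an element of $\cS(\g)^\g$ under the symmetrisation map $\varpi$. The affine counterpart of the centre of $\cU(\g)$ is the \emph{Feigin--Frenkel centre} $\z(\wg)\subset\cU(\wg^-)$, whose elements are the \emph{Segal--Sugawara vectors}. Our aim is to determine how much of $\z(\wg)$ can be reached from $\cS(\g)^\g$ by polarisation and symmetrisation.

By \cite{FF}, the algebra $\z(\wg)$ is freely generated by $\ell$ vectors, called a \emph{complete set}, and their derivatives with respect to $\tau=-\partial_t$. Complete sets were written down in \cite{CT,CM} for type $\mathsf A$, in \cite{M1} for types $\mathsf B,\mathsf C,\mathsf D$, and in \cite{MRR} for $\mathsf G_2$. Yakimova \cite{Y} found a common shape for such formulas. She introduced the linear map
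$$
\sm\colon\cS^k(\g)\to\End(\g)\otimes\cS^{k-3}(\g),\qquad x^k\mapsto(\ad x)^3\otimes x^{k-3},
$$
and proved the following \cite[Thm~3.11]{Y}. If $H\in\cS^k(\g)^\g$ and all the iterates $\sm^r(H)$ lie in $\cS(\g)$, then
\begin{equation}\label{SH}
S(H)=\sum_{r\ge0}\binom{k}{2r}\varpi\big(\tau^{2r}\,\sm^r(H)[-1]\big){\cdot}1
\end{equation}
belongs to $\z(\wg)$. This vector is \emph{fully symmetrised}, that is, it is the symmetrisation of a sum of polarisations. She exhibited generators of $\cS(\g)^\g$ with the required property in the classical types and in $\mathsf G_2$. Molev \cite{M2} then identified her orthogonal and symplectic vectors with those of \cite{M1}.

These results give a sufficient condition and examples where it holds. We prove the converse and solve the condition completely. Call $H\in\cS^k(\g)^\g$ \emph{admissible} if $\sm(H)\in\cS(\g)$. Let $\cM=\bigoplus_{k>0}\cM_k$ be the space of admissible invariants, and let $\cK\subset\cM$ be the kernel of $\sm$. Theorem~\ref{main} says that $\sm(\cM)\subset\cM$ and that
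\begin{equation}\label{all}
\{\text{fully symmetrised Segal--Sugawara vectors}\}=\CC\oplus\bigoplus_{r\ge0}\tau^rS(\cM).
\end{equation}
Here $\g$ may be replaced by any finite-dimensional Lie algebra with trivial centre; no invariant scalar product is needed. For simple $\g$ the condition can be weakened further, to $\sm(H)\in\g\otimes\cS(\g)$, and it remains necessary if products of polarisations are allowed in the lower terms (Theorem~\ref{cartan}).

Theorem~\ref{class} describes $\cM$ and $\cK$ for every simple $\g$. Their dimensions are as follows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{Type}&\sum_k\dim\cM_k\,q^k&\text{degrees of a basis of }\cK\\ \hline
\mathsf A_{n-1}\ (n\ge2)&(q^2+q^3+\dots+q^n)/(1-q^2)&2,3,\dots,n\\
\mathsf B_n,\mathsf C_n\ (n\ge2)&q^2/(1-q^2)+q^4+q^6+\dots+q^{2n}&2,4\\
\mathsf D_n\ (n\ge4)&(q^2+q^4+q^n)/(1-q^2)&2,4,n\\
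\mathsf E_6&(q^2+q^5)/(1-q^2)&2,5\\
\mathsf E_7&q^2/(1-q^2)&2\\
\mathsf E_8&q^2+q^4&2\\
\mathsf F_4&q^2+q^4+q^6+q^8&2\\
\mathsf G_2&q^2+q^4+q^6&2
\end{array}
\end{equation}
Write $F\mapsto F^\natural$ for the equivariant projection onto $\g$-invariants. The space $\cM_k$ is spanned by the elements $(\lambda^k)^\natural$, where $\lambda$ is a minuscule coweight, together with at most one further explicit element. In type $\mathsf B$ the further elements form a second generating set, different from that of \cite{Y}; see Example~\ref{exB}.

The classification answers both questions raised at the end of \cite{Y}. Question~8.6 there asks whether $\cS(\g)^\g$ has generators annihilated by $\sm$. The answer was known to be negative for $\mathsf G_2$ and was expected to be negative in general. It is positive precisely in types $\mathsf A$ and $\mathsf B_2$. For $\mathfrak{sl}_n$, with $\tilde E_{ii}$ the traceless part of $E_{ii}$, the vectors
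\begin{equation}\label{pure}
\big(\tilde E_{11}[-1]\,\tilde E_{22}[-1]\cdots\tilde E_{kk}[-1]\big)^\natural,\qquad 2\le k\le n,
\end{equation}
form a complete set. Question~8.5 asks for admissible generators in the exceptional types. They exist for $\mathsf E_6$ and $\mathsf E_7$, and do not exist for $\mathsf F_4$ and $\mathsf E_8$. See Theorem~\ref{questions}.

The proof in \cite{Y} uses the type $\mathsf A$ formulas and Rybnikov's theorem \cite{R}. We argue instead by integration by parts. The underlying idea is known from the theory of Hecke operators: at the critical level, currents act on a family of Hecke modifications by total derivatives; see \cite{BD}, \cite[Sect.~8.2]{GW}, \cite[Sect.~7.2.4]{JLN}. In our setting an invariant linear functional replaces the integral. The classification is then reduced to computing the invariant functions on the scheme $(\ad x)^3=s\,\ad x$.

\section{Preliminaries and notation}

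Throughout, $\q$ is a finite-dimensional complex Lie algebra with trivial centre, so that $\q^\q=0$. The letter $\g$ is reserved for a simple Lie algebra, with Cartan subalgebra $\h$, Weyl group $W$ and quadratic Casimir element $\cH\in\cS^2(\g)$.

\subsection{The vacuum module}
Put $\kappa(x,y)=-\frac12\tr(\ad x\,\ad y)$ and $x[n]=xt^n$. The affine algebra $\wq$ at the critical level has the relations
$$
[x[m],y[n]]=[x,y][m+n]+m\,\delta_{m,-n}\,\kappa(x,y).
$$
We identify $\cU(\wq^-)$, where $\wq^-=t^{-1}\q[t^{-1}]$, with the $\wq$-module generated by a vector $1$ subject to $\q[t]{\cdot}1=0$. Its subspace of $\q[t]$-invariants is $\z(\wq)$. We give $x[-n]$ \emph{weight} $n$; the word \emph{degree} refers to the number of factors.

The derivations $\tau=-\partial_t$ and $L=-t^2\partial_t$ of $\wq$ preserve $\q[t]$. Hence they act on $\cU(\wq^-)$, annihilating $1$ and preserving $\z(\wq)$. On vectors of weight $w$ we have $[L,\tau]=2w$. In \eqref{SH}, the letter $\tau$ is symmetrised together with the other factors, and the resulting operator is applied to $1$.

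For simple $\g$, elements of $\z(\wg)$ whose symbols are $H_1[-1],\dots,H_\ell[-1]$ form a complete set when the $H_i$ are homogeneous generators of $\cS(\g)^\g$. As in \cite{Y}, complete sets are always understood to be of this form.

\subsection{Polarisations}
For $\bar a\in\mathbb Z_{<0}^m$, the \emph{polarisation} $F\mapsto F[\bar a]$ is the linear map $\cS^m(\q)\to\cS^m(\wq^-)$ sending $x^m$ to $x[a_1]\cdots x[a_m]$. We abbreviate $F[-1,\dots,-1]$ to $F[-1]$. Put $\mathsf N=t^{-1}\CC[t^{-1}]$. The polarisations of degree $m$ span the subspace $\cS^m(\q)\otimes\cS^m(\mathsf N)$ of $\cS^m(\q\otimes\mathsf N)$. Let $\cF_m$ be its image under $\varpi$. The elements of $\cF=\bigoplus_{m\ge0}\cF_m$ are called \emph{fully symmetrised}.

The space $\cF_m$ is spanned by the products $x[a_1]\cdots x[a_m]$, now taken in $\cU(\wq^-)$. It is stable under $\tau$. It is also stable under $L$, because $x[0]$ commutes with each $x[a]$ and annihilates $1$.

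\subsection{The map $\sm$}
Let $E$ be a vector space and $f$ a polynomial map from $E$ to some vector space. For $H\in\cS(E)$, define $\langle H,f\rangle$ linearly in $H$ by letting $\langle x^k,f\rangle$ be the value at $x$ of the degree $k$ component of $f$. In particular, $\cS^k(\q)$ is the dual of $\CC[\q]_k$.

We write $A=\ad x$ and regard $A$ as a matrix of linear functions of $x\in\q$. Then $\sm(H)=\langle H,A^3\otimes x^{k-3}\rangle$ for $H\in\cS^k(\q)$ with $k\ge3$; we set $\sm(H)=0$ for $k\le2$. The space $\cS^{k-2}(\q)$ is embedded in $\End(\q)\otimes\cS^{k-3}(\q)$ by $x^{k-2}\mapsto A\otimes x^{k-3}$. Thus, for $k\ge3$ and $F\in\cS^{k-2}(\q)$,
\begin{equation}\label{dual}
\sm(H)=F\iff\langle H,A^3f\rangle=\langle F,Af\rangle\quad\text{for all }f\in\CC[\q]_{k-3}.
\end{equation}
If $H$ is invariant, so is $F$. The spaces $\cM$ and $\cK$ are defined for $\q$ as in the Introduction.

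\section{Fully symmetrised Segal--Sugawara vectors}

\subsection{Sufficiency}
We first show that one application of $\sm$ controls all the others.

\begin{lm}\label{iterate}
We have $\sm(\cM)\subset\cM$.
\end{lm}
\begin{proof}
Let $H\in\cM_k$ and $F=\sm(H)$. For $k\le4$ there is nothing to prove. For $k\ge6$, \eqref{dual} gives
$$
\langle F,A^3\otimes A\otimes x^{\otimes(k-6)}\rangle=\langle H,A^3\otimes A^3\otimes x^{\otimes(k-6)}\rangle .
$$
The left side is $\sm(F)$, with its second factor embedded in $\End(\q)$. The right side is symmetric in the first two factors. So the first factor of $\sm(F)$ lies in $\ad\q$ as well, and $\sm(F)$ is a symmetric tensor.

Let $k=5$, and put $D=\sm(F)=\langle F,A^3\rangle$. We use the identity
$$
A^3[y,y']-[A^3y,y']-[y,A^3y']=3A[Ay,Ay'].
$$
For each quadratic $f$ the operator $\langle H,A^3f\rangle$ is an inner derivation, whence $\langle H,f\,A[Ay,Ay']\rangle=0$. Taking for $f$ the entries of $A^2$, we get
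$$
\langle F,A[Ay,Ay']\rangle=\langle H,A^3[Ay,Ay']\rangle=0 .
$$
Hence $D$ is a derivation. As $F$ is invariant, $\ad(Dy)=[D,\ad y]=0$ for all $y$. Therefore $D=0$.
\end{proof}

Write a variable element of $\wq^-$ as $X=\sum_{n\ge1}x_n[-n]$, and let $\partial_Zf$ be the derivative of $f$ at $X$ in the direction $Z$. The critical level enters through the next lemma.

\begin{lm}\label{parts}
Let $Y\in\cS(\wq^-)^\q$ and $y,y'\in\q$. Put $v=y'-\frac12[x_1,y]$. Then for every polynomial map $f$ on $\wq^-$,
$$
\big\langle Y,\ \partial_{[v,X]}f+\kappa(x_1,y)f\big\rangle=0 .
$$
The same holds for $Y\in\cS(\q)^\q$, with $x\in\q$ in place of both $X$ and $x_1$.
\end{lm}
\begin{proof}
Let $v^i$ be the coordinates of $v$ in a basis $\{e_i\}$ of $\q$. Since $Y$ is invariant, it annihilates $\sum_i\partial_{[e_i,X]}(v^if)$. We have $\partial_{[e_i,X]}v=-\frac12[y,[x_1,e_i]]$, so $\sum_i\partial_{[e_i,X]}v^i=\kappa(x_1,y)$. Now apply the Leibniz rule.
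\end{proof}

\begin{prop}\label{suff}
If $H\in\cM_k$, then $S(H)\in\z(\wq)\cap\cF$.
\end{prop}
\begin{proof}
Let $z$ be a formal variable and $u=1-z/t$. For $x\in\q$, put
$$
g=\exp(-x\log u)=\exp\Big(\sum_{n\ge1}\frac{z^n}{n}\,x[-n]\Big)=\sum_{j\ge0}g_j(x)z^j .
$$
Each $g_j$ is a polynomial map $\q\to\cF$ of degree at most $j$. From $\partial_zg=(\tau+x[-1])g$ we get $k!\,g_k=(\tau+x[-1])^k{\cdot}1$. Hence
\begin{equation}\label{Sg}
S(H)=k!\,\langle\tilde H,g_k\rangle,\qquad\text{where }\ \tilde H=\sum_{r\ge0}\sm^r(H).
\end{equation}
This vector is $\q$-invariant and lies in $\cF$.

Call a series $\sum f_j(x)z^j$ \emph{negligible} if the coordinates of each $f_j$ are sums of entries of $A^3-A$ multiplied by polynomials of degree at most $j-3$. Multiplication by $g$ preserves this property. By \eqref{dual} and Lemma~\ref{iterate}, $\langle\tilde H,f_k\rangle=0$ for every negligible series. Modulo negligible series,
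\begin{align}
u^A&\equiv1+\tfrac12(A^2+A)(u-1)+\tfrac12(A^2-A)(u^{-1}-1),\label{int1}\\
z\,(u^A-1)(1-A)&\equiv z\,(A^2-A)(u^{-1}-1).\label{int2}
\end{align}
Indeed, in each case the two sides agree when $A$ is replaced by $0$, $1$ or $-1$, and their coefficients of $z^j$ are polynomials in $A$ of degree at most $\max(j,2)$.

Let $y\in\q$ and $n\ge1$. Since $\kappa(x,A^jy)=0$ for $j\ge1$, moving $y[n]$ past $g$ gives
$$
y[n]{\cdot}g=g\,\big((t^nu^Ay)_-+z^n\kappa(x,y)\big),
$$
where $(\ )_-$ is the projection onto $\wq^-$. We have $(t^n(u-1))_-=0$ and $(t^n(u^{-1}-1))_-=z^n(u^{-1}-1)$. So \eqref{int1} and \eqref{int2} yield $(t^nu^Ay)_-\equiv z^n(u^A-1)v$, with $v=\frac12(y-[x,y])$. On the other hand, $\partial_{[v,x]}g=[v,g]=g\,(u^A-1)v$. Therefore
$$
y[n]{\cdot}g\equiv z^n\big(\partial_{[v,x]}g+\kappa(x,y)g\big).
$$
Pair the coefficient of $z^k$ with $\tilde H$. By Lemma~\ref{parts} we obtain $y[n]{\cdot}S(H)=0$.
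\end{proof}

\begin{rmk}
Expanding \eqref{Sg}, one finds that $S(H)$ is the sum, over all even permutations of $k$ letters, of the elements $\varpi\big(\sm^{(k-l)/2}(H)[-\mu_1,\dots,-\mu_l]\big)$, where $(\mu_1,\dots,\mu_l)$ is the cycle type. For classical Lie algebras, formulas of this shape are due to Molev \cite{M2}.
\end{rmk}

\subsection{Necessity}
For $y\in\q$, let $\delta_y$ be the derivation of $\cS(\wq^-)$ such that $\delta_y(x[-1])=0$ and $\delta_y(x[-n])=[y,x][1-n]$ for $n\ge2$. Define
$$
\Theta_y\colon\End(\q)\otimes\cS(\q)\to\cS(\wq^-),\qquad B\otimes F\mapsto(By)[-2]\,F[-1].
$$
The maps $\Theta_y$, $y\in\q$, have no common kernel.

Let $F\in\cS^j(\q)^\q$ with $j\ge2$. Since $[\delta_y,\tau]=\ad y$, all the elements $\tau^r(F[-1])$ are annihilated by $\delta_y$. Furthermore,
\begin{equation}\label{excess}
\delta_yF[-3,-1,\dots,-1]=-\Theta_y(F),\qquad\delta_yF[-2,-2,-1,\dots,-1]=\tfrac{2}{j-1}\,\Theta_y(F).
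\end{equation}
The first formula is immediate, and the second follows from it and $\delta_y\tau^2(F[-1])=0$.

\begin{lm}\label{expand}
Suppose that $\varpi(Y_m+Y_{m-1}+\dots+Y_0)\in\z(\wq)$, where $Y_j\in\cS^j(\wq^-)$. Then every $Y_j$ is $\q$-invariant, and $\delta_yY_m=0$ for all $y\in\q$. If $Y_m=H[-1]$ with $m\ge3$, then
\begin{equation}\label{obstr}
\frac12\binom m3\,\Theta_y(\sm(H))=-\delta_yY_{m-2}.
\end{equation}
\end{lm}
\begin{proof}
The first claim holds because $\varpi$ is $\q$-equivariant. Let $\mathbb A$ denote $\ad X$ acting on the loop algebra $\q[t,t^{-1}]$. As formal series in $X$ with values in the vacuum module,
$$
y[1]{\cdot}e^X=e^X\big(Z+\kappa(x_1,y)\big),\qquad Z=(e^{-\mathbb A}-1)(yt)+[x_1,y].
$$
By the formula for the derivative of the exponential, $e^XZ$ is the symmetrisation of the commutative product of $e^X$ with
$$
\frac{\mathbb A}{1-e^{-\mathbb A}}\,Z=\delta_yX+\tfrac12\mathbb A[x_1,y]+\tfrac1{12}\mathbb A^2[x_1,y]+\cdots .
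$$
The omitted terms are multiples of $\mathbb A^j[x_1,y]$ with $j\ge4$. To compute $\varpi^{-1}(y[1]{\cdot}\varpi(Y))$, we pair these series with $Y$. If $Y$ is $\q$-invariant, the contributions of $\kappa(x_1,y)$ and $\frac12\mathbb A[x_1,y]$ cancel by Lemma~\ref{parts}. Hence
$$
\varpi^{-1}\big(y[1]{\cdot}\varpi(Y)\big)=\delta_yY+\tfrac1{12}\big\langle Y,e^X\mathbb A^2[x_1,y]\big\rangle+\cdots .
$$
The first term preserves the degree, the second lowers it by $2$, and the others lower it by at least $4$. For $Y=x[-1]^m$, the second term equals $\frac12\binom m3(A^3y)[-2]\,x[-1]^{m-3}$. It remains to take $Y=\sum Y_j$ and to look at degrees $m$ and $m-2$.
\end{proof}

\begin{lm}\label{symbols}
Let $m\ge2$, and let $Y\in\cS^m(\q)^\q\otimes\cS^m(\mathsf N)$ have weight $m+r$. If $\delta_yY=0$ for all $y\in\q$, then $Y=\tau^r(H[-1])$ for some $H\in\cS^m(\q)^\q$.
\end{lm}
\begin{proof}
Work in $\q^{\otimes m}\otimes\mathsf N^{\otimes m}$. There $\delta_y=\sum_jy_j\otimes t_j$, where $y_j$ is $\ad y$ on the $j$th factor and $t_j$ is multiplication by $t$ on the $j$th copy of $\mathsf N=\CC[t,t^{-1}]/\CC[t]$. For a linear form $\phi$ on $\mathsf N^{\otimes m}$, put $G_j=(1\otimes\phi\, t_j)Y\in\cS^m(\q)^\q$. Then $\sum_jy_jG_j=0$. Subtracting the image of this equality under the transposition $(i\,j)$, we get $(y_i-y_j)G=0$ for $G=G_i-G_j$.

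Since $G$ is symmetric, the tensors $y_1G,\dots,y_mG$ all coincide. Their sum is zero, so each is zero. As the centre of $\q$ is trivial, $G=0$. Thus $t_iY=t_jY$ for all $i,j$. This means that the coefficient in $Y$ of $t^{-1-n_1}\otimes\dots\otimes t^{-1-n_m}$ is the same for all $n_i\ge0$ with $\sum n_i=r$. The sum of these monomials is $\frac1{r!}\tau^r\big((t^{-1})^{\otimes m}\big)$.
\end{proof}

\begin{thm}\label{main}
Let $\q$ be a finite-dimensional complex Lie algebra with trivial centre. Then $\sm(\cM)\subset\cM$, and the map
$$
\CC\oplus\big(\CC[\tau]\otimes\cM\big)\longrightarrow\z(\wq)\cap\cF,\qquad 1\mapsto1,\quad\tau^r\otimes H\mapsto\tau^rS(H),
$$
is bijective. In particular, for a non-zero $H\in\cS^k(\q)^\q$ with $k>0$, the element $H[-1]$ is the symbol of a fully symmetrised Segal--Sugawara vector if and only if $H$ is admissible.
\end{thm}
\begin{proof}
The map is well defined by Lemma~\ref{iterate} and Proposition~\ref{suff}. It is injective because $\tau^rS(H)$ has symbol $\tau^r(H[-1])$.

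Suppose that $H[-1]$, of degree $k\ge3$, is the symbol of $\varpi(\sum Y_j)\in\z(\wq)\cap\cF$. This space is graded by weight, so we may assume that all $Y_j$ have weight $k$. Then $Y_{k-2}$ is a sum of polarisations of the two kinds occurring in \eqref{excess}; it is zero if $k=3$. By \eqref{obstr}, there is $F\in\cS^{k-2}(\q)$ such that $\Theta_y(\sm(H))=\Theta_y(F)$ for all $y$. Hence $H$ is admissible.

Now let $S\in\z(\wq)\cap\cF$ have degree $m>0$ and weight $m+r$. Then $m\ge2$, and by Lemmas~\ref{expand} and~\ref{symbols} the symbol of $S$ is $\tau^r(H[-1])$ for some invariant $H$. Since $L$ annihilates $\varpi(H[-1])$, the $\cF_m$-component of $L^rS\in\z(\wq)\cap\cF$ is
$$
L^r\tau^r\varpi(H[-1])=r!\,(2m)(2m+1)\cdots(2m+r-1)\,\varpi(H[-1]).
$$
So $H$ is admissible by the previous paragraph. The vector $S-\tau^rS(H)$ has degree less than $m$, and surjectivity follows by induction.
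\end{proof}

\section{The Cartan component}

From now on $\q=\g$ is simple. The operator $A^3$ lies in $\mathfrak{so}(\g)\cong\Lambda^2\g=\g\oplus V$, where $V$ is the orthogonal complement of $\ad\g$, called the \emph{Cartan component} in \cite{Y}. Let $\cP\subset\cS(\wg^-)$ be the algebra generated by all polarisations of all elements of $\cS(\g)^\g$.

For $\g=\mathfrak{sl}_N,\mathfrak{so}_N,\mathfrak{sp}_N$, put $\epsilon=0,1,-1$, respectively, and $p_j=\tr x^j$. In particular, $p_0=N$.

\begin{thm}\label{cartan}
For a non-zero $H\in\cS^k(\g)^\g$ with $k\ge3$, the following are equivalent:
\begin{itemize}
\item[(a)] $H$ is admissible;
\item[(b)] $H[-1]$ is the symbol of an element of $\z(\wg)\cap\varpi(\cP)$;
\item[(c)] $\sm(H)\in\g\otimes\cS^{k-3}(\g)$.
\end{itemize}
\end{thm}
\begin{proof}
Proposition~\ref{suff} shows that (a) implies (b). Assume (b), and again take all $Y_j$ of weight $k$. Then $Y_{k-2}$ is a linear combination of elements
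$$
G[-1]\,F[-3,-1,\dots,-1],\quad G[-1]\,F[-2,-2,-1,\dots,-1],\quad G[-1]\,\tau(F[-1])\,\tau(F'[-1]),
$$
with invariant $G,F,F'$. The derivation $\delta_y$ annihilates $G[-1]$ and the elements of the third kind. So (c) follows from \eqref{excess} and \eqref{obstr}.

Assume (c). Let $\ad\pi$, with $\pi=\pi(x)\in\g$, be the component of $A^3$ in $\ad\g$. Then $H$ annihilates the ideal generated by the entries of $A^3-\ad\pi$; we write $\equiv$ for congruence modulo this ideal. We have $\sm(H)=\langle H,\pi\otimes x^{k-3}\rangle$, so it suffices to prove that $\pi\wedge x\equiv0$.

By its definition, $\pi$ is the gradient of $\frac14\tr A^4$ with respect to the Killing form. If $\g$ is exceptional, then $\tr A^4$ is proportional to $(\tr A^2)^2$, and $\pi\wedge x=0$. If $\g$ is classical, then $\tr A^2$ and $\tr A^4$ equal $(N-2\epsilon)p_2$ and $(N-8\epsilon)p_4+3p_2^2$, up to a common factor. Hence
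$$
(N-2\epsilon)\,\pi=(N-8\epsilon)\pr(x^3)+3p_2x,
$$
where $\pr\colon\mathfrak{gl}_N\to\g$ is the orthogonal projection. Put $\vartheta=\frac13(x^3-\pi)$. The congruence $A^3y\equiv[\pi,y]$ reads
$$
\Gamma(y):=x^2yx-xyx^2-\vartheta y+y\vartheta\equiv0 .
$$
It holds for $y\in\g$, and for all $y\in\mathfrak{gl}_N$ if $\epsilon=0$.

Choose dual bases $\{e_i\},\{e^i\}$ of $\g$ (of $\mathfrak{gl}_N$ if $\epsilon=0$), scaling the trace form so that $\sum e_iMe^i=\tr M-\epsilon M^*$ for all $M\in\mathfrak{gl}_N$. Here $M^*$ is the adjoint with respect to the form defining $\g$. Then $\hat\Gamma(M):=\sum\Gamma(e_i)Me^i\equiv0$, and
$$
\hat\Gamma(M)=x^2\tr(xM)-x\tr(x^2M)-\vartheta\tr M+\tr(\vartheta M)+\epsilon J(M^*),
$$
where $J(M)=x^2Mx+xMx^2+\vartheta M+M\vartheta$. For $y\in\g$ this gives
$$
x\hat\Gamma(y)+\hat\Gamma(xy)=(x^3-\vartheta)\tr(xy)-x\tr\big((x^3-\vartheta)y\big)+\tr(\vartheta xy)-\epsilon[x,J(y)].
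$$
The third term is a scalar matrix and the fourth is self-adjoint or zero, so $\pr$ annihilates both. Thus $\pr(x^3-\vartheta)\wedge x\equiv0$. Finally,
$$
(N-2\epsilon)\pr(x^3-\vartheta)=(N-4\epsilon)\pr(x^3)+p_2x,
$$
and $N\ne4\epsilon$ because $\g$ is simple. Therefore $\pr(x^3)\wedge x\equiv0$ and $\pi\wedge x\equiv0$.
\end{proof}

\section{The classification of admissible invariants}

For $\lambda\in\h$, put $O_k(\lambda)=(\lambda^k)^\natural$. This is the unique element of $\cS^k(\g)^\g$ such that $\langle O_k(\lambda),f\rangle=f(\lambda)$ for all $f\in\CC[\g]^\g_k$. A non-zero $\lambda\in\h$ is \emph{minuscule} if $(\ad\lambda)^3=\ad\lambda$. The number of $W$-orbits of minuscule elements is $n-1$ in type $\mathsf A_{n-1}$, three in $\mathsf D_n$, two in $\mathsf E_6$, one in $\mathsf B_n,\mathsf C_n,\mathsf E_7$, and zero otherwise.

Normalise the scalar product on $\g$ so that long roots have square length $2$, and let $h^\vee$ be the dual Coxeter number. Put $Q=(x,x)$ and $T_k=\frac12\tr A^k$, so that $T_2=h^\vee Q$. In five types we define an integer $k_0$ and, up to $W$, an element $\nu\in\h$:
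$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{Type}&k_0&\text{values of the basic invariants at }\nu\\ \hline
\mathsf B_n&2n&p_{2j}=(2n+1)4^{-j}\ \text{ for }1\le j\le n\\
\mathsf C_n&2n&p_{2j}=-2\ \text{ for }1\le j\le n\\
\mathsf G_2&6&Q=4/5,\quad T_6=16/5\\
\mathsf F_4&8&Q=6/5,\quad T_6=T_8=T_{12}=54/5\\
\mathsf E_8&4&Q=5/3,\quad T_d=50\ \text{ for }d=8,12,14,18,20,24,30.
\end{array}
$$
That the listed $T_d$ are basic invariants is checked in Lemma~\ref{basic}.

\begin{thm}\label{class}
Let $\g$ be simple and $k>0$. The space $\cM_k$ is spanned by the invariants $O_k(\lambda)$ with $\lambda$ minuscule, together with $O_k(\nu)$ if the type is one of the five above and $k\le k_0$. The dimensions of $\cM_k$ and $\cK_k$ are given by \eqref{table}.
\end{thm}

The proof occupies the next three sections. Let $s$ be a variable of degree $2$, let $I\subset\CC[\g][s]$ be the ideal generated by the entries of $A^3-sA$, and put
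$$
R=\big(\CC[\g][s]/I\big)^\g,\qquad\bar R=R/sR .
$$
We have $R=\CC[s]\oplus R^+$, where $R^+$ consists of the elements vanishing at $x=0$.

By complete reducibility, a linear form on $R_k$ is an invariant linear form $\phi$ on $\CC[\g][s]_k$ that vanishes on $I_k$. Define invariants $H_{k-2j}$ by $\phi(s^jf)=\langle H_{k-2j},f\rangle$. By \eqref{dual}, the vanishing on $I_k$ says that $\sm(H_i)=H_{i-2}$ for $i\ge3$. There is no condition on $H_0$. In view of Lemma~\ref{iterate},
\begin{equation}\label{duality}
\cM_k=(R_k^+)^*,\qquad\cK_k=(\bar R_k)^*\qquad(k>0),
\end{equation}
and $\sm$ is dual to multiplication by $s$. If $\lambda$ is zero or minuscule, then evaluation at $(x,s)=(\lambda,1)$ is a character of $R$, and its restriction to $R_k^+$ is $O_k(\lambda)$. Different $W$-orbits give different characters.

\begin{lm}\label{free}
Let $C$ be a non-negatively graded commutative $\CC[s]$-algebra. Suppose that $C/sC$ is spanned by the images of homogeneous elements $f_1,\dots,f_r$, and that $C$ has $r$ distinct characters sending $s$ to $1$. Then $f_1,\dots,f_r$ is a $\CC[s]$-basis of $C$, and these characters span each $C_k^*$.
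\end{lm}
\begin{proof}
The $f_i$ generate $C$ over $\CC[s]$, so their images span $C/(s-1)$. The characters map this quotient onto $\CC^r$. Hence the map is bijective and the images of the $f_i$ are linearly independent. It follows that a homogeneous element $\sum a_is^{j_i}f_i$, $a_i\in\CC$, is annihilated by all the characters only if all $a_i$ vanish. Both claims follow.
\end{proof}

Consequently, in types $\mathsf A$, $\mathsf D$, $\mathsf E_6$, $\mathsf E_7$ it suffices to show that $\bar R$ is spanned by $1$ and by elements of the degrees listed in the last column of \eqref{table}.

\section{Type $\mathsf A$}

In the classical types, define polynomials $b_k$ in the $p_j$ by
$$
\sum_{k\ge0}b_kz^k=\exp\Big(-\sum_{j\ge1}p_jz^j/j\Big).
$$
On $\g$ this series equals $\det(1-zx)$. In this section $\g=\mathfrak{sl}_n$.

\begin{prop}
The algebra $\bar R$ is spanned by $1,p_2,\dots,p_n$. Hence Theorem~\ref{class} holds in type $\mathsf A$.
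\end{prop}
\begin{proof}
Let $\xi$ and $\eta$ be left and right multiplication by $x$ on $\mathfrak{gl}_n$. Then $\tr(\xi^a\eta^b)=p_ap_b$, and $\tr((\xi-\eta)^3\xi^a\eta^b)=0$ in $\bar R$. So for fixed $k\ge3$, the $\bar R$-valued sequence $p_jp_{k-j}$, $0\le j\le k$, is a polynomial in $j$ of degree at most two. It vanishes at $j=1$ and $j=k-1$, and equals $np_k$ at $j=0$. Thus
$$
p_jp_{k-j}=-\frac{(j-1)(k-j-1)}{k-1}\,np_k .
$$
In other words, the elements $q_j=p_j/(n(1-j))$, $j\ge2$, satisfy $q_iq_j=q_{i+j}$. Hence $\bar R_k=\CC q_k$ for $k\ge2$, and $b_k=\gamma_kq_k$, where
$$
\sum_k\gamma_kz^k=(1-z)^n\exp\Big(\frac{nz}{1-z}\Big)=\sum_{j\ge0}\frac{n^j}{j!}\,z^j(1-z)^{n-j}.
$$
The summands with $j\le n$ are polynomials of degree $n$. Those with $j>n$ have positive coefficients in all degrees $\ge j$. So $\gamma_k>0$ for $k>n$. Since $b_k=0$ for such $k$, we get $q_k=0$.
\end{proof}

A basis of $\cK$ can be written down. For a partition $\mu$, let $s_\mu$ be the Schur polynomial, $f^\mu$ the number of standard tableaux, and $(a)_\mu=\prod_{(i,j)\in\mu}(a+j-i)$. For $k\le n$, define a symmetric polynomial in $n$ variables by
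$$
\Omega_k=\sum_{\mu\vdash k}\frac{f^\mu}{(n)_\mu}\,s_\mu .
$$
When $\Omega_k$ is expanded in power sums, only hooks contribute to the coefficient of the $k$th power sum. This coefficient is an iterated finite difference:
\begin{equation}\label{hooks}
\frac1k\sum_{i=0}^{k-1}\binom{k-1}{i}\frac{(-1)^i}{(n-i)(n-i+1)\cdots(n-i+k-1)}
=\frac{(-1)^{k-1}(2k-2)!}{k!\,\prod_{|j|<k}(n+j)}\ne0 .
\end{equation}
Up to the factor $(k-1)!$, this is the known value of the Weingarten function on a long cycle \cite{C}.

\begin{prop}\label{pureA}
The elements $(\tilde E_{11}\cdots\tilde E_{kk})^\natural$, $2\le k\le n$, form a basis of $\cK$ and generate $\cS(\g)^\g$. As a function of the eigenvalues of $y\in\g\cong\g^*$, the $k$th element equals $\Omega_k$.
\end{prop}
\begin{proof}
We have $\ad E_{ii}\,\ad E_{jj}\,\ad E_{ll}=0$ for distinct $i,j,l$. So $\sm(\tilde E_{11}\cdots\tilde E_{kk})=0$, and our elements lie in $\cK$ because $\sm$ is equivariant.

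The value at $y$ of the $k$th element is the diagonal entry, at the basis vector $e_1\otimes\dots\otimes e_k$, of the operator $\int_{U(n)}(gyg^{-1})^{\otimes k}dg$. By Schur--Weyl duality this operator is $\sum_\mu s_\mu(y)s_\mu(1^n)^{-1}\Pi_\mu$, where the $\Pi_\mu$ are the isotypic projectors. The diagonal entry of $\Pi_\mu$ is $(f^\mu)^2/k!$, and $s_\mu(1^n)=f^\mu(n)_\mu/k!$. This gives $\Omega_k$. The elements generate by \eqref{hooks}, and they span $\cK$ by \eqref{table}.
\end{proof}

\section{Types $\mathsf B$, $\mathsf C$, and $\mathsf D$}

Let $\g$ be $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, of rank $n$. Then $p_j=0$ for odd $j$. Identify $\g$ with the image of $1-\epsilon\sigma$ in $\CC^N\otimes\CC^N$, where $\sigma$ is the flip. Then $A$ is the restriction of $\xi+\eta$, with $\xi=x\otimes1$ and $\eta=1\otimes x$. Define a linear map $\Lambda$ on $\CC[\xi,\eta]$ by
$$
\Lambda(\xi^a\eta^b)=\tr\big((1-\epsilon\sigma)\xi^a\eta^b\big)=p_ap_b-\epsilon p_{a+b}.
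$$
The following relations hold in $R$:
\begin{equation}\label{rel}
\Lambda\big((\xi+\eta)^3\xi^a\eta^b\big)=s\,\Lambda\big((\xi+\eta)\xi^a\eta^b\big),\qquad a,b\ge0 .
\end{equation}
Let $\widetilde R$ be the quotient of the polynomial ring $\CC[s,p_2,p_4,\dots]$ in infinitely many variables by \eqref{rel}.

\begin{lm}\label{tilde}
The algebra $\widetilde R$ is free over $\CC[s]$ with basis $1,p_2,p_4$. Each $\widetilde R_k^*$ is spanned by the three characters with $s=1$ given by
\begin{equation}\label{three}
p_{2j}=0,\qquad p_{2j}=2\epsilon,\qquad p_{2j}=N4^{-j}\qquad(j\ge1).
\end{equation}
\end{lm}
\begin{proof}
Work modulo $s$, and fix an even $k$. By \eqref{rel}, the sequence $(-1)^j(p_jp_{k-j}-\epsilon p_k)$, $0\le j\le k$, is a polynomial in $j$ of degree at most two. For odd $j$ its value is $\epsilon p_k$. If $k\ge6$, there are at least three odd $j$, so the sequence is constant. Thus $p_jp_{k-j}=2\epsilon p_k$ for even $j$. Taking $j=0$ gives $p_k=0$, and then all $p_jp_{k-j}$ vanish. For $k=4$ the relation is $(N-8\epsilon)p_4+3p_2^2=0$. Hence $1,p_2,p_4$ span $\widetilde R/s\widetilde R$.

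The values \eqref{three} are the moments of the signed measures
$$
\theta=N\delta_0,\qquad\theta=\epsilon(\delta_1+\delta_{-1})+(N-2\epsilon)\delta_0,\qquad\theta=\tfrac N2(\delta_{1/2}+\delta_{-1/2}).
$$
With these values, $\Lambda$ becomes integration against $\theta\otimes\theta-\epsilon\,\mathrm{diag}_*\theta$. In all three cases this measure is supported on the lines $\xi+\eta=0,\pm1$; in the second case the mass at $\pm(1,1)$ is $\epsilon^2-\epsilon^2=0$. So \eqref{three} defines three distinct characters, and Lemma~\ref{free} applies.
\end{proof}

\begin{prop}
Theorem~\ref{class} holds in types $\mathsf B$, $\mathsf C$, and $\mathsf D$.
\end{prop}
\begin{proof}
In type $\mathsf D_n$, the matrix $\mathrm{Pf}(x)\,x^{-1}$ depends polynomially on $x$ and has trace zero. So \eqref{rel}, multiplied by $\mathrm{Pf}$, remains valid when one of $a,b$ equals $-1$. After multiplication by $\mathrm{Pf}$, the argument of Lemma~\ref{tilde} therefore applies in the range $-1\le j\le k+1$. This range contains three odd numbers for every even $k\ge2$. We obtain $\mathrm{Pf}\cdot p_k=0$ in $\bar R$ for all $k>0$. As $\mathrm{Pf}^2$ is a polynomial in the $p_j$, the elements $1,p_2,p_4,\mathrm{Pf}$ span $\bar R$, which is what was needed.

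Now consider $\mathsf B_n$ and $\mathsf C_n$. By complete reducibility, $I^\g$ is spanned over $\CC[s]$ by the functions $\tr((A^3-sA)M(x))$, where $M\colon\g\to\End(\g)$ is polynomial and equivariant. In type $\mathsf B$ such maps are $O_N$-equivariant, since $O_N=SO_N\times\{\pm1\}$. We apply the first fundamental theorem for $O_N$ and $Sp_N$, see \cite{P}. It shows that these maps are combinations, with invariant coefficients, of the compressions to $\g$ of $\xi^a\eta^b$, of $\sigma\xi^a\eta^b$, and of $y\mapsto x^a\tr(x^by)$. Maps of the third kind contribute zero, because $[x,x^a]=0$. The first two kinds give \eqref{rel}. The relations among the $p_{2j}$ in $\CC[\g]^\g$ are generated by the $b_k$ with $k>2n$. Hence
$$
R=\widetilde R/(b_k\mid k>2n).
$$

For $k\le2n$ we get $R_k=\widetilde R_k$ and $\bar R_k=(\widetilde R/s\widetilde R)_k$. On $R_k$, the two non-trivial characters \eqref{three} are the evaluations at the minuscule coweight and at $\nu$. This settles these degrees, and it also determines $\cK$.

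The character extending evaluation at $\nu$ sends $\sum b_kz^k$ to $(1-z^2/4)^{n+1/2}$ in type $\mathsf B$ and to $(1-z^2)^{-1}$ in type $\mathsf C$. So $b_k\ne0$ in $\widetilde R$ for every even $k$. It follows that $\dim R_k^+\le1$ for even $k>2n$. Equality holds, because $\langle O_k(\lambda),Q^{k/2}\rangle\ne0$ for minuscule $\lambda$.
\end{proof}

\begin{ex}\label{exB}
In types $\mathsf B_n$ and $\mathsf C_n$, identify $\g$ with $\g^*$ by $\frac12\tr(xy)$, and use the standard coordinates on $\h$. Harish-Chandra's formula \cite{HC} expresses $\sum_kO_k(x)(y)/k!$ as a constant multiple of $\det(\sinh x_iy_j)$ divided by the products of the positive roots at $x$ and at $y$. Expanding the determinant gives, for $m\le n$,
$$
O_{2m}(x)(y)=\frac{(2m)!}{4^m}\sum_{\mu\vdash m}\frac{s_\mu(x_1^2,\dots,x_n^2)\,s_\mu(y_1^2,\dots,y_n^2)}{(n)_\mu\,(n+\frac12)_\mu}.
$$
For minuscule $x$ in type $\mathsf B$ only the one-row diagram survives, and for $x=\nu$ in type $\mathsf C$ only the one-column diagram does. Up to scalars, these are the invariants $\Phi_{2m}$ and $\Delta_{2m}$ of \cite{Y}.

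For $x=\nu$ in type $\mathsf B$ we have $s_\mu(\nu_1^2,\dots,\nu_n^2)=4^{-m}f^\mu(n+\frac12)_\mu/m!$. Thus $O_{2m}(\nu)=\frac{(2m)!}{16^m\,m!}\Psi_{2m}$, where
$$
\Psi_{2m}|_\h=\Omega_m(y_1^2,\dots,y_n^2),\qquad\sm(\Psi_{2m})=\frac{8}{2m-1}\,\Psi_{2m-2}\quad(2\le m\le n).
$$
By \eqref{hooks}, the vectors $S(\Psi_2),\dots,S(\Psi_{2n})$ form a complete set for $\mathfrak{so}_{2n+1}$.
\end{ex}

\section{The exceptional types}

Let $\g$ be exceptional. For even $k>0$, the value of $T_k$ at the coroot of the highest root is $2^k+2h^\vee-4$. Since $Q^2$ is the only invariant of degree four up to a scalar, $T_4=\frac12(h^\vee+6)Q^2$. In $R$ we have $T_{k+2}=sT_k$ for $k\ge2$. Therefore
\begin{equation}\label{exc}
Q^2=c\,sQ,\qquad T_{2j}=h^\vee s^{j-1}Q\quad\text{in }R,\qquad\text{where }c=\frac{2h^\vee}{h^\vee+6}.
\end{equation}
In type $\mathsf E_6$, let $P_5$ be a basic invariant of degree five, and put $P_9=\tr(A^5\ad\nabla P_5)$. This is a non-zero multiple of $(\nabla T_6,\nabla P_5)$.

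Power sums of roots are a classical source of basic invariants. We include a proof of the precise statement that we need.

\begin{lm}\label{basic}
The $T_d$, with $d$ running over the even degrees of $W$, generate $\CC[\g]^\g$, provided that $P_5$ and $P_9$ are added in type $\mathsf E_6$. In that type, $P_5^2$ occurs in $T_{10}$ with a non-zero coefficient.
\end{lm}
\begin{proof}
The degrees of $W$ are distinct, so it suffices to prove that each listed invariant is indecomposable. Suppose that $x\in\h$ and $wx=\zeta x$, with $w\in W$ and $\zeta$ of order $d$. Then every homogeneous invariant of degree not divisible by $d$ vanishes at $x$. Hence an invariant of degree $d$ that is non-zero at $x$ is indecomposable. If $d$ is a degree of $W$, some $w$ has such an eigenvalue $\zeta$ \cite[Thm~3.4]{S}.

Apart from $d=2$, and from $d=10$ in type $\mathsf E_7$, every even degree has the form $d=p+1$, where $p\ge5$ is a prime not dividing $h^\vee$. Replacing $w$ by $w^{p^{2a}}$ for large $a$, we may assume that its order $r$ is prime to $p$. The ring $\mathbb Z_p[\zeta]$ has residue field $\mathbb F_{p^2}$, and its involution $\zeta\mapsto\bar\zeta=\zeta^p$ lifts the Frobenius map. Extend the scalars of the coroot lattice to this ring. The lattice has discriminant at most $4$, so the Hermitian form $(x,\bar y)$ is non-degenerate modulo $p$. The non-zero projector $\frac1r\sum_{j=1}^r\zeta^{-j}w^j$ is self-adjoint. Hence its image contains a vector $x$ with $(x,\bar x)\not\equiv0\pmod p$. Then $wx=\zeta x$ and
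$$
T_d(x)=\sum_{\alpha>0}\alpha(x)^{p+1}\equiv\sum_{\alpha>0}\alpha(x)\alpha(\bar x)=h^\vee(x,\bar x)\not\equiv0\pmod p .
$$
Since the invariants are defined over $\mathbb Q$, this shows that $T_d$ is indecomposable.

For degree $10$, take $x=\mathrm{diag}(1,\zeta,\dots,\zeta^4)$, with $\zeta$ of order $5$, in the subalgebra $\mathfrak{sl}_5$ attached to a subdiagram $\mathsf A_4$. The traces of $x^{10}$ on $\mathfrak{sl}_5$, $\CC^5$ and $\Lambda^2\CC^5$ are $-6250$, $5$ and $615$. Up to trivial summands, $\g$ is the sum of $\mathfrak{sl}_5$, of $a$ copies of $\CC^5$ and of its dual, and of $b$ copies of $\Lambda^2\CC^5$ and of its dual. Here $(a,b)=(1,2)$ for $\mathsf E_6$ and $(a,b)=(4,3)$ for $\mathsf E_7$. So $T_{10}(x)$ equals $-1890$ and $-1260$, respectively. The only degree of $W$ divisible by $5$ is $5$ in the first case and $10$ in the second. Both assertions about $T_{10}$ follow.

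Finally, $9$ is a regular number for $\mathsf E_6$ \cite[Sect.~5]{S}: there is a regular $x\in\h$ with $wx=\zeta x$ and $\zeta$ of order $9$. The gradients at $x$ of the basic invariants form a basis of $\h$. They are eigenvectors of $w$ with the distinct eigenvalues $\zeta^m$, $m=1,4,5,7,8,11$. Hence $\nabla P_5(x)$ is orthogonal to each of them except possibly $\nabla T_6(x)$. By non-degeneracy of the scalar product, $P_9(x)\ne0$.
\end{proof}

\begin{prop}
Theorem~\ref{class} holds in types $\mathsf E_6$ and $\mathsf E_7$.
\end{prop}
\begin{proof}
In $\bar R$ we have $Q^2=0$ and $T_k=0$ for $k\ge4$. So $1,Q$ span $\bar R$ in type $\mathsf E_7$. In type $\mathsf E_6$ we also have $P_9=0$. Moreover, $QP_5$ is a multiple of $\tr(A^3\ad\nabla P_5)$, so it vanishes, and $T_{10}=0$ gives $P_5^2=0$. Hence $1,Q,P_5$ span $\bar R$.
\end{proof}

\begin{lm}\label{F4}
In type $\mathsf F_4$ we have $\cM_8\ne0$.
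\end{lm}
\begin{proof}
The space $\cS^8(\g)^\g$ has dimension three. By Theorem~\ref{cartan}, it suffices to show that $\dim(V\otimes\cS^5(\g))^\g\le2$. The maps $Q^2x$ and $\nabla T_6$ give two copies of $\g$ in $\cS^5(\g)$. So it is enough to prove that the equivariant maps $M\colon\g\to\mathfrak{so}(\g)$ of degree five form a space of dimension at most four.

Such a map is determined by its restriction to $\h$. For $x\in\h$, the operator $M(x)$ commutes with the centraliser of $x$. In particular, it preserves $\h$ and acts on $\g_\alpha$ by a scalar $M_\alpha(x)$. We have $M_{w\alpha}(wx)=M_\alpha(x)$ and $M_{-\alpha}=-M_\alpha$. The action on $\h$ is zero, because $-1\in W$ and the degree is odd.

Fix a long root $\alpha$. Then $M_\alpha/\alpha$ is a polynomial of degree four invariant under $W(\mathsf A_1\times\mathsf C_3)$. This group has degrees $2,2,4,6$, so such polynomials form a four-dimensional space. It remains to see that $M_\alpha=0$ implies $M=0$. In that case the components of $M$ at all long roots vanish. Consider the orthogonal short roots $\varepsilon_1,\dots,\varepsilon_4$, and let $j>1$. On the hyperplane $\varepsilon_j=0$, the operator $M(x)$ commutes with $\ad\g_{\varepsilon_j}$, so $M_{\varepsilon_1}=M_{\varepsilon_1+\varepsilon_j}=0$ there. Also $M_{\varepsilon_1}$ is even in $\varepsilon_j$. Thus it is divisible by $(\varepsilon_2\varepsilon_3\varepsilon_4)^2$, and must be zero.
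\end{proof}

\begin{prop}
Theorem~\ref{class} holds in types $\mathsf G_2$, $\mathsf F_4$, and $\mathsf E_8$.
\end{prop}
\begin{proof}
By Lemma~\ref{basic} and \eqref{exc}, $R^+=\CC[s]\,Q$. In particular, $\cK=\CC\cH$. More precisely, a homogeneous polynomial of degree $2m>0$ in $Q$ and the $T_{2j}$ equals $c^{-1}s^{m-1}Q$ in $R$, multiplied by the number obtained from the substitution
\begin{equation}\label{subst}
Q\mapsto c,\qquad T_{2j}\mapsto h^\vee c .
\end{equation}
These are the values used in the definition of $\nu$. Hence $\cM_k$ is spanned by $O_k(\nu)$ whenever it is non-zero. It remains to prove that $R^+_{k_0}\ne0$ and $R^+_{k_0+2}=0$.

For $\mathsf E_8$, the invariant $\cH^2$ is admissible since $(V\otimes\g)^\g=0$. For $\mathsf G_2$, a non-zero admissible invariant of degree six is given in \cite[Prop.~5.6, Cor.~6.4]{Y}. For $\mathsf F_4$ we have Lemma~\ref{F4}. Thus $R^+_{k_0}\ne0$.

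In degree $k_0+2$, the following identities hold in $\CC[\g]^\g$:
\begin{align*}
\mathsf E_8:&\qquad T_6=15\,Q^3,\\
\mathsf G_2:&\qquad156\,T_8=640\,QT_6-2905\,Q^4,\\
\mathsf F_4:&\qquad544\,T_{10}=2376\,QT_8-3640\,Q^2T_6+13041\,Q^5 .
\end{align*}
Identities of this shape exist by Lemma~\ref{basic}, and their coefficients are uniquely determined by the following values of $(Q,T_k)$, for even $k$. For $\mathsf E_8$, a coroot gives $(2,\,56+2^k)$. For $\mathsf G_2$, the two kinds of coroots give $(2,\,4+2^k)$ and $(6,\,2+2^k+2\cdot3^k)$. For $\mathsf F_4$, the points $(1,1,0,0)$, $(2,0,0,0)$ and $(2,1,1,0)$ give
$$
(2,\,14+2^k),\qquad(4,\,8+7\cdot2^k),\qquad(6,\,12+6\cdot2^k+2\cdot3^k).
$$

None of the three identities survives the substitution \eqref{subst}. For $\mathsf E_8$ we would get $50=625/9$. In the other two cases, the last term has a higher power of $5$ in its denominator than any other term. Hence $s^{k_0/2}Q=0$ in $R$.
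\end{proof}

This completes the proof of Theorem~\ref{class}.

\section{Applications and an open question}

\subsection{Complete sets}
We first determine whether the admissible invariants generate in types $\mathsf E_6$ and $\mathsf E_7$.

\begin{prop}\label{E67}
Let $\g$ be of type $\mathsf E_6$ or $\mathsf E_7$, and let $\lambda$ be dominant and minuscule. The invariants $O_d(\lambda)$, with $d$ running over the degrees of $W$, generate $\cS(\g)^\g$.
\end{prop}
\begin{proof}
Identify $\g$ with $\g^*$, so that $\lambda$ becomes a minuscule weight. In the simple module $V(\lambda)$, let $v$ be a highest weight vector and $\phi$ the coordinate of a lowest weight vector. With Chevalley generators $e_i,h_i,f_i$, write $2\rho^\vee=\sum r_ih_i$ and put $f=\sum f_i$, $e=\sum r_ie_i$.

Let $G/P$ be the flag variety attached to $\lambda$. For $y\in\h$, the sum $\sum_kO_k(\lambda)(y)/k!$ is the average of $\exp(\,\cdot\,,y)$ over the compact orbit of $\lambda$. So it is proportional to the integral over $G/P$ of the exponential of the equivariant first Chern class attached to $\lambda$ \cite{AB}. By the equivariant Chevalley formula, multiplication by this class has the same matrix in the Schubert basis as $f+y$ has in a weight basis of $V(\lambda)$; see \cite{LT}. The unit corresponds to $v$, and integration corresponds to $\phi$. Therefore
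$$
\sum_{k\ge0}\frac{O_k(\lambda)(y)}{k!}=\frac{\phi(\exp(f+y)v)}{\phi(\exp(f)v)}.
$$

By Kostant's theorem \cite[Sect.~1]{K}, the element $f+y$ is conjugate under the positive unipotent subgroup to $f+\sum_mc_m(y)\xi_m$. Here $m$ runs over the exponents, $\xi_m$ is an element of height $m$ commuting with $e$, and the $c_m$ are basic invariants of degrees $m+1$. This subgroup fixes $v$ and $\phi$. So the coefficient of $c_m$ in $O_{m+1}(\lambda)/(m+1)!$ is
\begin{equation}\label{lin}
\int_0^1\frac{\phi\big(\exp((1-a)f)\,\xi_m\exp(af)v\big)}{\phi(\exp(f)v)}\,da .
\end{equation}
In the principal $SL_2$, put $g=\exp(af)\exp(-e)=\left(\begin{smallmatrix}1&-1\\a&1-a\end{smallmatrix}\right)$. Then $gv=\exp(af)v$, and $\phi\circ\exp((1-a)f)g$ is proportional to the coordinate of $v$. Hence the integrand is the value of $\lambda$ on the $\h$-component of $\mathrm{Ad}(g^{-1})\xi_m$. That component is $\frac1{m!}(-a(1-a))^m\eta$, where $\eta=(\ad f)^m\xi_m\ne0$. Thus \eqref{lin} is a non-zero multiple of $\lambda(\eta)$.

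Write $\eta=\sum\eta_ih_i$. The equality $[e,[f,\eta]]=m(m+1)\eta$ reads
$$
r_i\Big(2\eta_i-\sum_{j\text{ adjacent to }i}\eta_j\Big)=m(m+1)\,\eta_i .
$$
The number $\lambda(\eta)$ is the coordinate $\eta_i$ at the end of a longest arm of the Dynkin diagram. Suppose that it is zero. Then the coordinates vanish along that arm and at the branch node. At the node forming the shortest arm, $2r_i$ is $44$ for $\mathsf E_6$ and $98$ for $\mathsf E_7$. Neither number has the form $m(m+1)$, so this coordinate vanishes too. The equations now force the coordinates on the remaining arm to vanish, contrary to $\eta\ne0$. Hence each $O_{m+1}(\lambda)$ is indecomposable.
\end{proof}

\begin{thm}\label{questions}
Let $\g$ be a simple Lie algebra.
\begin{itemize}
\item[(i)] There is a complete set of the form $\varpi(H_1[-1]),\dots,\varpi(H_\ell[-1])$ if and only if $\g$ is of type $\mathsf A$ or $\mathsf B_2=\mathsf C_2$. In type $\mathsf A$, such a set is unique up to scalars and is given by \eqref{pure}.
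\item[(ii)] There is a fully symmetrised complete set if and only if $\g$ is not of type $\mathsf F_4$ or $\mathsf E_8$. In these two types, there is no complete set even in $\varpi(\cP)$.
\end{itemize}
\end{thm}
\begin{proof}
(i) We have $\varpi(H[-1])\in\z(\wg)$ if and only if $\sm(H)=0$. This is \cite[Thm~3.5]{Y}; it also follows from Proposition~\ref{suff} and \eqref{obstr}. By \eqref{table}, all the degrees of $W$ occur in $\cK$ only in types $\mathsf A$ and $\mathsf B_2$. Type $\mathsf A$ is covered by Proposition~\ref{pureA}.

In type $\mathsf B_2$ we need $\cK_4\ne\CC\cH^2$. Elements of $\cK_4$ annihilate $\tr A^4$. Pairing with $\cH^2$ is a non-zero multiple of averaging over the unit sphere of the compact form, and $\tr A^4$ is positive there. Hence $\cH^2\notin\cK_4$.

(ii) Admissible generators are given in \cite{Y} for the classical types and $\mathsf G_2$, and in Proposition~\ref{E67} for $\mathsf E_6$ and $\mathsf E_7$. On the other hand, $\mathsf F_4$ has a basic invariant of degree $12$ while $\cM_{12}=0$, and $\mathsf E_8$ has one of degree $8$ while $\cM_8=0$. Now apply Theorem~\ref{cartan}.
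\end{proof}

\subsection{Gaudin algebras}
For distinct non-zero numbers $z_1,\dots,z_M$, the formula $x[-j]\mapsto\sum_az_a^{-j}x^{(a)}$ defines a homomorphism $\rho\colon\wg^-\to\g^{\oplus M}$. The image $\rho(\z(\wg))\subset\cU(\g)^{\otimes M}$ is the \emph{Gaudin algebra}. For classical $\g$ and $M=2$, it is generated by symmetrisations of classical Hamiltonians \cite[Thm~8.4]{Y}. In two cases we can remove the restriction on $M$.

\begin{cl}
Let $\g$ be of type $\mathsf A$ or $\mathsf B_2$, and let $H_1,\dots,H_\ell$ be a homogeneous basis of $\cK$. For every $M$, the Gaudin algebra is generated by the elements $\varpi\big(\rho(\tau^r(H_i[-1]))\big)$ with $1\le i\le\ell$ and $r\ge0$.
\end{cl}
\begin{proof}
The map $\varpi$ commutes with derivations and with homomorphisms of Lie algebras. So the claim follows from Theorem~\ref{questions}(i).
\end{proof}

\subsection{Further directions}
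Theorem~\ref{main} covers all fully symmetrised vectors, and Theorem~\ref{cartan} covers the vectors in $\varpi(\cP)$ with a symbol of the form $H[-1]$. We have not treated symbols that are arbitrary polynomials in the elements $\tau^r(H[-1])$. Let $\mathcal Z\subset\cS(\wg^-)$ be the algebra of all such polynomials.

\begin{qn}
Is $\z(\wg)\cap\varpi(\mathcal Z)$ spanned by $1$ and the vectors $\tau^r\varpi(H[-1])$ with $H\in\cK$?
\end{qn}

\begin{thebibliography}{MRR}

\bibitem[AB]{AB} M.~Atiyah and R.~Bott, The moment map and equivariant cohomology, \emph{Topology} \textbf{23} (1984), 1--28.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[CM]{CM} A.~Chervov and A.~Molev, On higher order Sugawara operators, \emph{Int. Math. Res. Not.} (2009), 1612--1635.

\bibitem[CT]{CT} A.~Chervov and D.~Talalaev, Quantum spectral curves, quantum integrable systems and the geometric Langlands correspondence, arXiv:hep-th/0604128.

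\bibitem[C]{C} B.~Collins, Moments and cumulants of polynomial random variables on unitary groups, the Itzykson--Zuber integral, and free probability, \emph{Int. Math. Res. Not.} (2003), 953--982.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras, \emph{Int. J. Mod. Phys. A} \textbf{7}, Suppl.~1A (1992), 197--215.

\bibitem[GW]{GW} D.~Gaiotto and E.~Witten, Gauge theory and the analytic form of the geometric Langlands program, arXiv:2107.01732.

\bibitem[HC]{HC} Harish-Chandra, Differential operators on a semisimple Lie algebra, \emph{Amer. J. Math.} \textbf{79} (1957), 87--120.

\bibitem[JLN]{JLN} S.~Jeong, N.~Lee, and N.~Nekrasov, Parallel surface defects, Hecke operators, and quantum Hitchin system, arXiv:2304.04656.

\bibitem[K]{K} B.~Kostant, On Whittaker vectors and representation theory, \emph{Invent. Math.} \textbf{48} (1978), 101--184.

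\bibitem[LT]{LT} T.~Lam and N.~Templier, The mirror conjecture for minuscule flag varieties, arXiv:1705.00758.

\bibitem[M1]{M1} A.~Molev, Feigin--Frenkel center in types $B$, $C$ and $D$, \emph{Invent. Math.} \textbf{191} (2013), 1--34.

\bibitem[M2]{M2} A.~Molev, On Segal--Sugawara vectors and Casimir elements for classical Lie algebras, \emph{Lett. Math. Phys.} \textbf{111} (2021); arXiv:2008.05256.

\bibitem[MRR]{MRR} A.~Molev, E.~Ragoucy, and N.~Rozhkovskaya, Segal--Sugawara vectors for the Lie algebra of type $G_2$, \emph{J. Algebra} \textbf{455} (2016), 386--401.

\bibitem[P]{P} C.~Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} \textbf{19} (1976), 306--381.

\bibitem[R]{R} L.~Rybnikov, Uniqueness of higher Gaudin Hamiltonians, \emph{Rep. Math. Phys.} \textbf{61} (2008), 247--252.

\bibitem[S]{S} T.~A.~Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} \textbf{25} (1974), 159--198.

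\bibitem[Y]{Y} O.~Yakimova, Symmetrisation and the Feigin--Frenkel centre, \emph{Compos. Math.} \textbf{158} (2022), 585--622; arXiv:1910.10204. Statement numbers refer to the version dated May 6, 2020.

\end{thebibliography}

\end{document}
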